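\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}

\def\F{\mathbb{F}}
\def\C{\mathbb{C}}
\def\LL{\mathbb{L}}
\def\calB{\mathcal{B}}
\def\calO{\mathcal{O}}
\def\calS{\mathcal{S}}
\def\calV{\mathcal{V}}
\def\calW{\mathcal{W}}
\def\frg{\mathfrak{g}}
\def\frb{\mathfrak{b}}
\def\frn{\mathfrak{n}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}[section]

\title{Affine spaces of nilpotent matrices with constant rank}
\author{Claude}
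\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $0\leq r<n$ be integers, and let $\F$ be a field with at least $r+2$ elements. We prove that the greatest dimension of an affine space of nilpotent $n$ by $n$ matrices over $\F$, all of rank $r$, is $r(2n-r-3)/2$. The cases $r=1$ and $r=n-1$ are due to Calamai and Rubei, who left the intermediate ranks open. We obtain the result as a special case of an exact formula for spaces whose ranks lie in a prescribed interval.

We also solve the problem for regular nilpotent elements in an arbitrary complex simple Lie algebra. There, we show that the affine spaces of greatest dimension form a single conjugacy class, except in $\mathfrak{sl}_3$.
\end{abstract}

\vskip 2mm
\noindent
\emph{AMS Classification:} 15A30, 15A03, 17B08.

\vskip 2mm
\noindent
\emph{Keywords:} Nilpotent matrices, Affine spaces, Constant rank, Dimension, Regular nilpotent elements, Gerstenhaber theorem.

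\section{Introduction}

\subsection{Notation}

Except in Section \ref{Liesection}, where we work over the complex numbers, $\F$ is a field of any characteristic and $E$ is a vector space over $\F$ of finite dimension $n\geq 1$. Given $x\in E$ and a linear form $f\in E^\star$, we write $f\otimes x$ for the operator $y\mapsto f(y)\,x$.

Affine subspaces are non-empty by convention. A subset of $\End(E)$ is \textbf{nilpotent} if it consists of nilpotent operators. The \textbf{nilindex} of a nilpotent operator $u$ is the smallest $k$ for which $u^k=0$. It is at most $\rk u+1$. For a nilpotent linear subspace $\calW$ of $\End(E)$, we write $\ind(\calW)$ for the largest nilindex of its elements, and with $p:=\ind(\calW)$ we put
$$K(\calW):=\sum_{u\in\calW}\im u^{p-1}\qquad\text{and}\qquad \calW x:=\{u(x)\mid u\in\calW\}.$$
If $x\neq 0$ then $x\notin\calW x$, as no element of $\calW$ has the eigenvalue $1$.

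Finally, for $0\leq r<n$ we set
$$d(n,r):=\sum_{i=1}^r(n-i)=rn-\frac{r(r+1)}{2}\cdot$$

\subsection{The problem}

By a theorem of Gerstenhaber \cite{Gerstenhaber}, the dimension of a nilpotent linear subspace of $\End(E)$ cannot exceed $\binom n2$. Brualdi and Chavey \cite{BrualdiChavey} refined this to $d(n,r)$, over sufficiently large fields, when all the operators have rank at most $r$. See \cite{MacD} for further bounds of this kind.

In an affine space one can also bound the rank from below, and in particular require it to be constant. With no nilpotency assumption, the greatest dimension of an affine subspace of $\End(E)$ with constant rank $r<n$ is $\binom r2+r(n-r)$, which happens to be $d(n,r)$ again. This was proved by Rubei \cite{RubeiConstant} over the reals, and by de Seguins Pazzis \cite{dSPConstant} whenever $|\F|\geq r+2$. Rubei has also considered affine spaces with ranks in an interval \cite{RubeiRange}, and nilpotent affine spaces with no rank condition \cite{RubeiSpecific}.

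Calamai and Rubei \cite{CalamaiRubei} took up the question in which the two conditions are imposed together:
\begin{itemize}
\item How large can a nilpotent affine subspace of $\End(E)$ be if all its elements have rank $r$?
\end{itemize}
They answered it for $r=1$ and for $r=n-1$. For the other ranks, either of the above theorems gives the upper bound $d(n,r)$. We will show that the true value is $d(n,r)-r$.

\begin{theo}\label{constanttheo}
Let $0\leq r<n$, and assume that $|\F|\geq r+2$. The greatest dimension of a nilpotent affine subspace of $\End(E)$ in which every element has rank $r$ is
$$\frac{r(2n-r-3)}{2}\cdot$$
\end{theo}

Constant rank is lost when one passes to a quotient of $E$. For this reason we prove a more general statement, of which Theorem \ref{constanttheo} is the case $s=r$.

\begin{theo}\label{rangetheo}
Let $0\leq s\leq r<n$, and assume that $|\F|\geq r+2$. The greatest dimension of a nilpotent affine subspace $\calS$ of $\End(E)$ such that
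$$\forall u\in\calS,\quad s\leq\rk u\leq r$$
is $d(n,r)-s$.
\end{theo}

To see that this dimension is attained, take the strictly upper-triangular matrices $(m_{i,j})$ whose last $n-r$ rows are zero and which satisfy
$$m_{1,2}=m_{2,3}=\cdots=m_{s,s+1}=1.$$
They form a nilpotent affine space of dimension $d(n,r)-s$. Each has at most $r$ non-zero rows, and its submatrix on the rows $1,\dots,s$ and the columns $2,\dots,s+1$ is invertible. When $s=r$, all these matrices have rank $r$ and nilindex $r+1$. Hence Theorem \ref{constanttheo} also gives the greatest dimension of an affine space contained in the similarity class with Jordan type $(r+1,1,\dots,1)$.

In general the assumption $|\F|\geq r+2$ cannot be replaced by $|\F|\geq r+1$. Over $\F_2$, the two matrices
$$\begin{bmatrix}0&1\\0&0\end{bmatrix}\quad\text{and}\quad\begin{bmatrix}0&0\\1&0\end{bmatrix}$$
form an affine line, whereas $d(2,1)-1=0$.

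\vskip 3mm
The nilpotent matrices of rank $n-1$ are the regular nilpotent elements of $\mathfrak{sl}_n$, so the case $r=n-1$ has a counterpart in every complex simple Lie algebra $\frg$. Let $\ell$ be the rank of $\frg$ and $N$ its number of positive roots. Linear spaces of nilpotent elements of $\frg$ have dimension at most $N$, by Meshulam and Radwan \cite{MeshulamRadwan}. Draisma, Kraft and Kuttler \cite{DKK} proved that equality holds only for the nilradicals of Borel subalgebras. Our last result is the affine counterpart of those two theorems.

\begin{theo}\label{Lietheo}
Let $\frg$ be a complex simple Lie algebra, and let $\calS$ be an affine subspace of $\frg$ that consists of regular nilpotent elements.
\begin{enumerate}[(a)]
\item One has $\dim\calS\leq N-\ell$.
\item If $\dim\calS=N-\ell$ and $\frg\not\simeq\mathfrak{sl}_3$, then $\calS=e+[\frn,\frn]$, where $\frn$ is the nilradical of a Borel subalgebra and $e\in\frn$ is regular.
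\end{enumerate}
\end{theo}

Conversely, each space $e+[\frn,\frn]$ of this form consists of regular nilpotent elements and has dimension $N-\ell$, and any two of them are conjugate. The exception in (b) is necessary, because the matrices
$$\begin{bmatrix}0&1&0\\t&0&1\\0&-t&0\end{bmatrix}\qquad(t\in\C)$$
are nilpotent of rank $2$ and have no common eigenvector.

We do not classify the spaces of greatest dimension in Theorem \ref{rangetheo} beyond the case $\F=\C$ and $s=r=n-1$ with $n\neq 3$, which is covered by point (b).

\subsection{Strategy, and structure of the article}

The proof of Theorem \ref{rangetheo} is an induction on $n$. As in \cite{MacD} and \cite[Section 3]{dSPStructured2}, we choose a vector $x$, keep the operators that vanish at $x$, and let them act on $E/\F x$. In the process, the smallest rank may drop by one. We must show that whenever it does, one dimension is saved in the usual estimate.

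There are two cases, according to whether the rank $r$ still occurs in the quotient. If it does, we use a variant of the Flanders--Atkinson lemma. If it does not, we combine the Reducibility Lemma of de Seguins Pazzis \cite{dSPStructured2} with the observation that every rank $1$ operator in a nilpotent linear space $\calW$ vanishes on $K(\calW)$.

These tools are collected in Section \ref{generalsection}, and the induction is carried out in Section \ref{proofsection}. Section \ref{Liesection} contains the proof of Theorem \ref{Lietheo} and can be read on its own.

\section{General results on nilpotent spaces with bounded rank}\label{generalsection}

\subsection{Passing to the linear span}

For a field extension $\LL$ of $\F$, the subscript $\LL$ indicates extension of scalars. Lower bounds on the rank need not survive such an extension, and we will only use them over $\F$. The other assumptions do survive.

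\begin{lemma}\label{spanlemma}
Let $\calS\neq\{0\}$ be a nilpotent affine subspace of $\End(E)$ whose elements have rank at most $r$, and assume that $|\F|\geq r+2$. Set $\calW:=\Vect(\calS)$, and let $\LL$ be an infinite extension of $\F$.
\begin{enumerate}[(a)]
\item Every $u\in\calW_\LL$ satisfies $u^{r+1}=0$ and $\rk u\leq r$. In particular, $\calW$ is nilpotent and $2\leq\ind(\calW)\leq r+1$.
\item Some element of $\calS$ has nilindex $\ind(\calW)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be a homogeneous polynomial on $\End(E)$, of degree at most $r+1$, that vanishes on $\calS$. In affine coordinates on $\calS$, it becomes a polynomial of degree less than $|\F|$ that vanishes at every point, hence the zero polynomial. Thus $P$ vanishes on $\calS_\LL$, and so on all the scalar multiples of the elements of $\calS_\LL$. Those multiples fill $\calW_\LL$ if $0\in\calS$, and otherwise they include the complement of a hyperplane of $\calW_\LL$. Since $\LL$ is infinite, $P$ vanishes on $\calW_\LL$.

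Applying this to the entries of $u^{r+1}$ and to the minors of size $r+1$ of $u$ gives (a). Put $p:=\ind(\calW)$. If $u^{p-1}$ were zero for all $u\in\calS$, the same argument would make it zero for all $u\in\calW$, contrary to the definition of $p$. This gives (b).
\end{proof}

\subsection{The Reducibility Lemma}

We will need the following result, which holds in every characteristic.

\begin{lemma}[Reducibility Lemma, see {\cite[Lemma 2.5]{dSPStructured2}}]\label{reduclemma}
Let $\calW$ be a nilpotent linear subspace of $\End(E)$. Put $p:=\ind(\calW)$ and suppose that $|\F|\geq p$. Let $x$ be a non-zero vector of $\im u^{p-1}$ for some $u\in\calW$. If $K(\calW)\subset\F x\oplus\calW x$, then $\calW x=\{0\}$.
\end{lemma}

\subsection{Operators of rank 1}

The next two lemmas give vectors at which a rank $1$ element of $\calW$ has to vanish. The first one relies on nilpotency, and the second one on the upper bound for the rank.

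\begin{lemma}\label{firstvanishing}
Let $\calW$ be a nilpotent linear subspace of $\End(E)$ with $|\F|\geq\ind(\calW)$. Let $x\in E\smallsetminus\{0\}$ and $f\in E^\star$ be such that $f\otimes x\in\calW$. Then $f$ vanishes on $\F x+\calW x+K(\calW)$.
\end{lemma}

\begin{proof}
Put $w:=f\otimes x$ and $p:=\ind(\calW)$, and let $u\in\calW$. First, $f(x)=\tr w=0$. Next, the second elementary symmetric function $c_2$ of the eigenvalues satisfies
$$c_2(u+w)=c_2(u)+c_2(w)+\tr(u)\tr(w)-\tr(uw).$$
Since $u$, $w$ and $u+w$ are nilpotent, we get $f(u(x))=\tr(uw)=0$. This is the trace orthogonality of \cite{Mathes}.

Finally, $(u+\lambda w)^p=0$ for all $\lambda\in\F$. As $w^p=0$, the left-hand side has degree at most $p-1$ in $\lambda$, so all its coefficients are zero. The coefficient of $\lambda$ is
$$\sum_{i=0}^{p-1}u^i\,w\,u^{p-1-i}=\sum_{i=0}^{p-1}(f\circ u^{p-1-i})\otimes u^i(x).$$
Because $u$ is nilpotent, the non-zero terms of the sequence $x,u(x),u^2(x),\dots$ are linearly independent. The linear form attached to $x$ in this sum is therefore zero, that is, $f\circ u^{p-1}=0$. As $u$ is arbitrary, $f$ vanishes on $K(\calW)$.
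\end{proof}

Point (a) below goes back to Flanders \cite{Flanders}, and point (b) is a form of the second order identity used by Atkinson \cite{Atkinson}.

\begin{lemma}\label{secondvanishing}
Assume that $\F$ is infinite. Let $\calW$ be a nilpotent linear subspace of $\End(E)$ whose elements have rank at most $r$. Let $u\in\calW$ have rank $r$, and let $x\in\Ker u\smallsetminus\im u$. Then:
\begin{enumerate}[(a)]
\item $\calW x\subset\im u$;
\item every $f\in E^\star$ such that $f\otimes x\in\calW$ vanishes on $u^{-1}(\calW x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $y_1,\dots,y_r$ in $E$ whose images under $u$ form a basis of $\im u$. For $w\in\calW$, put $\Delta(w):=w(y_1)\wedge\cdots\wedge w(y_r)$. The bound on the rank gives
\begin{equation}\label{wedge}
\forall w\in\calW,\ \forall z\in E,\quad\Delta(w)\wedge w(z)=0.
\end{equation}

Let $v\in\calW$. Taking $w=u+tv$ and $z=x$ in \eqref{wedge}, we find $\Delta(u+tv)\wedge v(x)=0$ for all $t\neq 0$. This identity is polynomial in $t$, so it holds at $t=0$ as well. Hence $v(x)\in\im u$, which proves (a).

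Now let $f$ be as in (b), so that $f(x)=0$, and let $y\in E$ and $v\in\calW$ satisfy $u(y)=v(x)$. With $w_t:=u+tv+f\otimes x$, we compute
$$w_t(x-ty)=-t\,\bigl(f(y)\,x+t\,v(y)\bigr).$$
By \eqref{wedge}, we have $\Delta(w_t)\wedge\bigl(f(y)\,x+t\,v(y)\bigr)=0$ for all $t\neq 0$, and hence for $t=0$. Since $w_0(y_i)\equiv u(y_i)$ modulo $\F x$ for all $i$, this reads $f(y)\,\Delta(u)\wedge x=0$. As $x\notin\im u$, we conclude that $f(y)=0$.
\end{proof}

\section{Nilpotent affine spaces with ranks in an interval}\label{proofsection}

We now prove the upper bound in Theorem \ref{rangetheo}, by induction on $n$ and for all pairs $(s,r)$ at once. Let $\calS$ satisfy the assumptions of that theorem. If $\calS=\{0\}$ then $s=0$ and there is nothing to prove. This covers the case $n=1$. From now on we assume that $\calS\neq\{0\}$, so that $n\geq 2$ and $r\geq 1$.

\subsection{Setting up the induction}

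Let $\calV$ be the translation vector space of $\calS$, and put $\calW:=\Vect(\calS)$. By Lemma \ref{spanlemma}, the space $\calW$ is nilpotent, the integer $p:=\ind(\calW)$ is less than $|\F|$, and some $e\in\calS$ has nilindex $p$. Fix a non-zero vector
$$x\in\im e^{p-1}.$$
We have $e(x)=0$ and $\calW=\F e+\calV$, whence $\calW x=\{v(x)\mid v\in\calV\}$.

The set $\calS_x:=\{u\in\calS: u(x)=0\}$ is an affine space that contains $e$. Each of its elements $u$ induces a nilpotent endomorphism $\overline u$ of $E/\F x$, and these endomorphisms form an affine space $\overline{\calS}$. Since $\im\overline u=(\im u+\F x)/\F x$, we have
\begin{equation}\label{rankdrop}
\rk\overline u=\begin{cases}\rk u-1&\text{if $x\in\im u$,}\\ \rk u&\text{otherwise.}\end{cases}
\end{equation}

Next, we set
$$L:=\{f\in E^\star: f\otimes x\in\calV\},\qquad T:=\bigcap_{f\in L}\Ker f,\qquad m:=\dim\calW x+\dim L.$$
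Note that $L$ is defined from $\calV$, not from $\calW$. By Lemma \ref{firstvanishing},
\begin{equation}\label{inclusionT}
\F x\oplus\calW x\subset T\qquad\text{and}\qquad K(\calW)\subset T.
\end{equation}
The codimension of $\calS_x$ in $\calS$ is $\dim\calW x$, and the fibres of the map $\calS_x\to\overline{\calS}$ are translates of $\{f\otimes x\mid f\in L\}$. Therefore
\begin{equation}\label{dimformula}
\dim\calS=m+\dim\overline{\calS}.
\end{equation}

By \eqref{rankdrop}, the elements of $\overline{\calS}$ have rank at least $s-1$. Here is a criterion for the rank $s-1$ not to occur.

\begin{claim}\label{nodropclaim}
Assume that $u(T)\subset\calW x$ for all $u\in\calS_x$. Then every element of $\overline{\calS}$ has rank at least $s$.
\end{claim}

\begin{proof}
Since $x\notin\calW x$, there is a linear form $\varphi$ that vanishes on $\calW x$ and satisfies $\varphi(x)=1$. Let $u\in\calS_x$. The form $\varphi\circ u$ vanishes on $T$, so it lies in $L$. Hence $u':=u-(\varphi\circ u)\otimes x$ belongs to $\calS_x$, and it induces $\overline u$ on $E/\F x$. Moreover $\varphi\circ u'=0$, so $x\notin\im u'$. Then \eqref{rankdrop} gives $\rk\overline u=\rk u'\geq s$.
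\end{proof}

\subsection{Case 1: The rank $r$ does not occur in the quotient}

Suppose that every element of $\overline{\calS}$ has rank at most $r-1$.

\begin{claim}\label{case1claim}
One has $m\leq n-1$. If equality holds, then every element of $\overline{\calS}$ has rank at least $s$.
\end{claim}

\begin{proof}
Since $\dim T=n-\dim L$, the first inclusion in \eqref{inclusionT} gives $m\leq n-1$, with equality only if $T=\F x\oplus\calW x$. In that case the second inclusion reads $K(\calW)\subset\F x\oplus\calW x$. Lemma \ref{reduclemma} then yields $\calW x=\{0\}$. Hence $T=\F x$, every element of $\calS_x$ vanishes on $T$, and Claim \ref{nodropclaim} applies.
\end{proof}

We apply the induction hypothesis to $\overline{\calS}$, with the upper bound $r-1<n-1$ for the rank. Together with \eqref{dimformula}, it gives
$$\dim\calS\leq\begin{cases}(n-1)+d(n-1,r-1)-s&\text{if $m=n-1$,}\\(n-2)+d(n-1,r-1)-(s-1)&\text{otherwise.}\end{cases}$$
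Both bounds equal $d(n,r)-s$.

\subsection{Case 2: The rank $r$ occurs in the quotient}

Suppose now that some element of $\overline{\calS}$ has rank $r$. As that element is nilpotent, we have $r<n-1$.

\begin{claim}\label{case2claim}
One has $m\leq r$. If equality holds, then every element of $\overline{\calS}$ has rank at least $s$.
\end{claim}

\begin{proof}
Let $\LL$ be an infinite extension of $\F$. By Lemma \ref{spanlemma}, the space $\calW_\LL$ is nilpotent and its elements have rank at most $r$. The set
$$\Omega:=\{u\in(\calS_x)_\LL:\rk\overline u=r\}$$
is thus a non-empty Zariski-open subset of the affine space $(\calS_x)_\LL$, and so it is dense.

Let $u\in\Omega$. By \eqref{rankdrop}, the operator $u$ has rank $r$ and $x\in\Ker u\smallsetminus\im u$. Lemma \ref{secondvanishing} shows that $u^{-1}(\calW_\LL x)$ has dimension $(n-r)+\dim\calW x$ and is included in $T_\LL$. Hence
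$$(n-r)+\dim\calW x\leq n-\dim L,$$
that is, $m\leq r$.

If $m=r$, then $T_\LL=u^{-1}(\calW_\LL x)$ for every $u\in\Omega$. The condition $u(T_\LL)\subset\calW_\LL x$ is linear in $u$, so by density it holds on the whole of $(\calS_x)_\LL$. In particular $u(T)\subset\calW x$ for all $u\in\calS_x$, and Claim \ref{nodropclaim} applies.
\end{proof}

This time the induction hypothesis and \eqref{dimformula} give
$$\dim\calS\leq\begin{cases}r+d(n-1,r)-s&\text{if $m=r$,}\\(r-1)+d(n-1,r)-(s-1)&\text{otherwise.}\end{cases}$$
Again, both bounds equal $d(n,r)-s$. With the example given in the introduction, this proves Theorem \ref{rangetheo}, and hence Theorem \ref{constanttheo}.

\section{Affine spaces of regular nilpotent elements in a simple Lie algebra}\label{Liesection}

In this section we prove Theorem \ref{Lietheo}. Let $G$ be the adjoint group of $\frg$. Orthogonality refers to the Killing form $\kappa$.

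\subsection{A review of regular nilpotent elements}

We use the following classical facts (see \cite{Kostant} and \cite[Section 3.2]{ChrissGinzburg}).
\begin{itemize}
\item The regular nilpotent elements form a single $G$-orbit $\calO$, which is open in the closed cone of all nilpotent elements.
\item Each $u\in\calO$ lies in exactly one Borel subalgebra $\frb_u$, and the centralizer of $u$ is included in the nilradical $\frn_u=\frb_u^\bot$.
\item An element of the nilradical of a Borel subalgebra is regular if and only if its components along the simple root spaces are all non-zero.
\end{itemize}

Given $e\in\calO$, we can therefore choose Chevalley generators $e_\alpha,f_\alpha$, indexed by the simple roots, such that $e=\sum_\alpha e_\alpha$. We grade $\frg=\bigoplus_j\frg_j$ by the height of roots and put $\frg_{\geq j}:=\bigoplus_{i\geq j}\frg_i$. Then
$$e\in\frg_1,\qquad\frb_e=\frg_{\geq 0},\qquad[\frn_e,\frn_e]=\frg_{\geq 2},\qquad(\frg_{\geq 2})^\bot=\frg_{\geq -1},$$
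and $\dim\frg_{\geq 2}=N-\ell$. By the representation theory of $\mathfrak{sl}_2$, the map $\ad e$ is injective on $\frg_j$ for every $j<0$.

From now on, $\calS$ is an affine subspace of $\frg$ included in $\calO$, with translation vector space $\calV$ and linear span $\calW$. The scalar multiples of the elements of $\calS$ are dense in $\calW$. Hence $\calW$ consists of nilpotent elements, and by polarization $\kappa$ vanishes on $\calW\times\calW$. Besides, $\calW\cap\calO$ is open in $\calW$, so for every $u\in\calW\cap\calO$ the space $\calW$ is included in the tangent space $[\frg,u]$ of $\calO$ at $u$.

\begin{lemma}\label{fibrelemma}
For every $u\in\calS$, one has $\calV\cap\frb_u\subset[\frn_u,\frn_u]$.
\end{lemma}

\begin{proof}
Let $v\in\calV\cap\frb_u$. Being nilpotent, $v$ lies in $\frn_u$. If $v$ had a non-zero component along some simple root space, then the corresponding component of $u+tv$ would vanish for some $t\in\C$, and $u+tv$ would not be regular.
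\end{proof}

\subsection{An orthogonality lemma}

The next result says that $\calW$ is isotropic for the Kostant--Kirillov form of $\calO$. For the connection between that form and linear subspaces of nilpotent orbit closures, see Panyushev and Yakimova \cite{PanyushevYakimova}.

\begin{prop}\label{isotropyprop}
Let $e\in\calS$, and let $\xi\in\frg$ be such that $[\xi,e]\in\calW$. Then $\xi$ is orthogonal to $\calW$.
\end{prop}

\begin{proof}
Let $\calB$ be the variety of Borel subalgebras of $\frg$. Its tangent space at $\frb$ is $\frg/\frb$, and $\kappa$ identifies its cotangent space with $\frb^\bot$. The map $u\mapsto(\frb_u,u)$ is a $G$-equivariant morphism from $\calO$ to the cotangent bundle $T^*\calB$. Pulling back the tautological $1$-form, we obtain a $1$-form $\theta$ on $\calO$, given by
$$\theta_u\bigl([\eta,u]\bigr)=\kappa(u,\eta).$$

We claim that the restriction of $\theta$ to $\calW\cap\calO$ is closed. Since $\calB$ is projective, the map $u\mapsto\frb_u$ extends from $\calW\cap\calO$ to an open subset of $\calW$ whose complement has codimension at least $2$. By density, the relation $u\in\frb_u^\bot$ still holds there. The morphism to $T^*\calB$ extends accordingly, and so does the restriction of $\theta$. Hence, for each $v\in\calW$, the function $u\mapsto\theta_u(v)$ is regular outside a subset of codimension at least $2$, and so it is a polynomial on $\calW$. The formula for $\theta$ shows that $\theta_{\lambda u}(v)=\theta_u(v)$ for all $\lambda\neq 0$, so this polynomial is constant. The claim follows.

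Under the map $g\mapsto\Ad(g)e$, the form $\theta$ pulls back to the left-invariant form on $G$ with value $\kappa(e,\cdot)$ at the identity. By the Maurer--Cartan formula,
$$(d\theta)_e\bigl([\xi,e],[\eta,e]\bigr)=-\kappa\bigl(e,[\xi,\eta]\bigr)=-\kappa\bigl(\xi,[\eta,e]\bigr).$$
Every element of $\calW$ has the form $[\eta,e]$, and for such an element the left-hand side is zero.
\end{proof}

\subsection{Proof of the dimension inequality}

Choose $e\in\calS$ for which $\dim(\calV\cap\frb_e)$ is minimal, and use the grading attached to $e$. Put
$$\calV_0:=\calV\cap\frg_{\geq 0},\qquad X:=\{\xi\in\frg:[\xi,e]\in\calV\},\qquad P:=X+\frg_{\geq -1}.$$
Lemma \ref{fibrelemma} gives $\calV_0\subset\frg_{\geq 2}$. Combining this with Proposition \ref{isotropyprop}, we get $P\subset\calV_0^\bot$.

The map $\xi\mapsto[\xi,e]$ sends $X$ onto $\calV$, and it sends $X\cap\frg_{\geq -1}$ into $\calV_0$. Therefore
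\begin{equation}\label{Lieinequality}
\dim(\calV/\calV_0)\leq\dim(P/\frg_{\geq -1})\leq\dim(\calV_0^\bot/\frg_{\geq -1})=\dim(\frg_{\geq 2}/\calV_0).
\end{equation}
Hence $\dim\calV\leq\dim\frg_{\geq 2}=N-\ell$, which is point (a) of Theorem \ref{Lietheo}.

\subsection{Spaces with the greatest dimension}

Suppose now that $\dim\calV=N-\ell$. Then \eqref{Lieinequality} forces $P=\calV_0^\bot$. If $P=\frg_{\geq -1}$, then $\calV_0=\frg_{\geq 2}$, and comparing dimensions gives $\calS=e+[\frn_e,\frn_e]$. So we assume that $P\neq\frg_{\geq -1}$, and we prove that $\frg\simeq\mathfrak{sl}_3$.

Write $P_j$ for the image of $P\cap\frg_{\geq j}$ under the projection onto $\frg_j$. Every element of $P_{-2}$ is the component of degree $-2$ of some element of $X\cap\frg_{\geq -2}$.

\begin{claim}\label{stableclaim}
One has $[P_j,e]\subset P_{j+1}$ for all $j$, and $P_{-2}\neq\{0\}$.
\end{claim}

\begin{proof}
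We have $[P,e]\subset\calV+\frg_{\geq 0}$. Both summands are orthogonal to $\calV_0$, so $[P,e]\subset P$. This gives the first statement. By assumption $P_j\neq\{0\}$ for some $j\leq -2$, and the second statement follows because $\ad e$ is injective in negative degrees.
\end{proof}

\begin{claim}\label{derivativeclaim}
One has $[P_{-2},\frg_0]\subset P_{-2}$ and $[P_{-2},\frg_{-1}]\subset P_{-3}$.
\end{claim}

\begin{proof}
Let $\xi\in X\cap\frg_{\geq -2}$ and $w\in\calV_0$. Put $u(t):=e+t[\xi,e]\in\calS$. Since the orbit map is a submersion, there is a holomorphic curve $g(t)$ in $G$, defined near $0$, with $g(0)=1$, $g'(0)=\xi$ and $u(t)=\Ad(g(t))e$.

By semicontinuity and the choice of $e$, the dimension of $\calV\cap\frb_{u(t)}$ is constant near $t=0$. So there is a holomorphic curve $w(t)\in\calV\cap\frb_{u(t)}$ with $w(0)=w$. Lemma \ref{fibrelemma} gives $\Ad(g(t))^{-1}w(t)\in\frg_{\geq 2}$, and differentiating at $0$ yields
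$$w'(0)-[\xi,w]\in\frg_{\geq 2}.$$
Now $[\xi,w]\in\frg_{\geq 0}$, whence $w'(0)\in\calV\cap\frg_{\geq 0}\subset\frg_{\geq 2}$. Thus $[\xi,w]\in\frg_{\geq 2}$.

For all $\zeta\in\frg_{\geq -1}$, it follows that $\kappa([\xi,\zeta],w)=-\kappa(\zeta,[\xi,w])=0$. Hence $[\xi,\frg_{\geq -1}]\subset\calV_0^\bot=P$. We conclude by taking $\zeta$ in $\frg_0$ or in $\frg_{-1}$, and reading off the component of degree $-2$ or $-3$, respectively.
\end{proof}

\begin{claim}\label{fullclaim}
One has $P_{-2}=\frg_{-2}$.
\end{claim}

\begin{proof}
The roots of height $2$ are the sums $\alpha+\beta$ where $\{\alpha,\beta\}$ is an edge of the Dynkin diagram (a multiple bond counts as one edge). Since $P_{-2}$ is non-zero and stable under the Cartan subalgebra $\frg_0$, it is the sum of the root spaces $\frg_{-\alpha-\beta}$ over a non-empty set $\Gamma$ of edges.

Let $\{\alpha,\beta\}\in\Gamma$, and let $\{\beta,\gamma\}$ be another edge. Then $\alpha+\beta+\gamma$ is a root, so Claim \ref{derivativeclaim} gives $\frg_{-\alpha-\beta-\gamma}\subset P_{-3}$. The bracket of a non-zero vector of this root space with $e$ lies in $P_{-2}$ by Claim \ref{stableclaim}, and it has a non-zero component in $\frg_{-\beta-\gamma}$. Hence $\{\beta,\gamma\}\in\Gamma$. As the diagram is connected, $\Gamma$ contains all the edges.
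\end{proof}

\begin{claim}\label{nilpotentclaim}
For any two distinct simple roots $\alpha$ and $\beta$, there are non-zero complex numbers $a$ and $b$ such that $e+af_\alpha+bf_\beta$ is nilpotent.
\end{claim}

\begin{proof}
The space $[\frg_{-2},e]$ has dimension $\ell-1$ and is orthogonal to $e$. It is therefore the hyperplane $\{y\in\frg_{-1}:\kappa(e,y)=0\}$ of $\frg_{-1}$. As $\kappa(e,f_\alpha)$ and $\kappa(e,f_\beta)$ are non-zero, this hyperplane contains a vector $y=af_\alpha+bf_\beta$ with $ab\neq 0$.

By Claim \ref{fullclaim}, there is some $v\in\calV\cap\frg_{\geq -1}$ whose component of degree $-1$ is $y$. For $t\neq 0$, let $\sigma_t$ be the automorphism of $\frg$ that acts on $\frg_j$ by $t^j$. Since $t^{-1}e+tv\in\calW$, the element $\sigma_t(t^{-1}e+tv)$ is nilpotent. It tends to $e+y$ as $t\to 0$, so $e+y$ is nilpotent.
\end{proof}

We can now identify $\frg$. Since $\frg_{-2}\neq\{0\}$, we have $\ell\geq 2$.

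Suppose that $\ell\geq 3$, and apply Claim \ref{nilpotentclaim} to two non-adjacent simple roots $\alpha$ and $\beta$. The element $e+af_\alpha+bf_\beta$ lies in the standard parabolic subalgebra attached to $\{\alpha,\beta\}$, so its projection onto the Levi factor must be nilpotent. But that projection is $(e_\alpha+af_\alpha)+(e_\beta+bf_\beta)$, a non-zero semisimple element of $\mathfrak{sl}_2\times\mathfrak{sl}_2$. This contradiction shows that $\ell=2$.

Suppose finally that $\frg$ has type $C_2$ or $G_2$. Apply Claim \ref{nilpotentclaim} with $\alpha$ short and $\beta$ long, and consider the irreducible representation of dimension $4$ or $7$, respectively. In a basis of weight vectors ordered by height, $e+af_\alpha+bf_\beta$ acts by a tridiagonal matrix $(m_{i,j})$ with zero diagonal, which must be nilpotent.
\begin{itemize}
\item In type $C_2$, the products $m_{i,i+1}m_{i+1,i}$ are $a,b,a$. The determinant is $a^2\neq 0$, a contradiction.
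\item In type $G_2$, they are $a,b,2a,2a,b,a$. In the characteristic polynomial, the coefficients of degree $5$ and $1$ are $-2(3a+b)$ and $-4a^2(a+b)$. They cannot both vanish, since $a\neq 0$.
\end{itemize}
Hence $\frg$ has type $A_2$, and the proof of Theorem \ref{Lietheo} is complete.

\end{document}
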